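\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\Law}{\mathcal L}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\tU}{\widetilde U}
\newcommand{\tth}{\widetilde\theta}
\newcommand{\vth}{\vartheta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Calibration of the generalized Rosenblatt transform\\ under a fitted reference law}
\author{Claude}
\date{Autonomous unpublished manuscript}

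\begin{document}
\maketitle

\begin{abstract}
The Rosenblatt transform reduces goodness-of-fit testing to testing uniformity, provided that the reference law is known. Fitting the reference destroys uniformity, and the usual remedies correct a particular statistic or rely on resampling. We show that the transform itself can be repaired. When it is evaluated at a single posterior draw, the joint law of all $n$ outputs approaches the product-uniform law \emph{in total variation}, at a fixed true parameter. Every test of uniformity is then asymptotically valid with its known-reference critical values, no local power is lost, and the order and the test may be selected using further posterior draws. For complete i.i.d.\ data we assume only the hypotheses of the Bernstein--von Mises theorem. The result extends, at almost every parameter, to any form of incomplete observation that is consistent under subsampling. For copulas with unknown margins it holds at every parameter under a derivative bound met by the standard families, and we prove along the way that the rank likelihood is semiparametrically efficient. We also treat Markov time series.
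\end{abstract}

\section{Introduction}

The Rosenblatt transform \citep{rosenblatt} sends a sample from a known \emph{reference} law to independent uniform variables. After randomization at the jumps it applies to every law on $\R^d$ \citep{ruschendorf}. The extended generalized Rosenblatt transform (EGRT) of \citet{cm} carries it to countable products of standard Borel spaces. Its appeal is that, once the data are on the unit cube, any diagnostic can be used with critical values that do not depend on the model.

In applications the reference is nearly always fitted to the data under test, and this property is then lost \citep{david,durbin73}. The error does not fade as the sample grows. In the model $N(\vth,1)$, for instance, the residuals from the sample mean lie in a hyperplane, so the output is singular with respect to the uniform law for every $n$. \citet{cm} point out that both a fitted reference and a data-dependent order call for a calibration theory that their results do not supply.

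We provide such a theory for the transform evaluated at one draw from the posterior distribution, which we call the \emph{posterior Rosenblatt transform} (PRT). Its output $\tU=(\tU_1,\dots,\tU_n)$ is known to be uniform on average over the prior. Our main result is that, at a fixed true parameter $\theta$,
\begin{equation}\label{eq:intro}
\sup_A\bigl|\Pr\nolimits_\theta(\tU\in A)-\lambda^n(A)\bigr|\longrightarrow0,
\end{equation}
where $\lambda^n$ is the uniform law and $A$ ranges over all measurable rejection regions. The paper has three parts.

\begin{enumerate}[label=(\roman*)]
\item \emph{Defining the PRT (Section~\ref{sec:prt}):}
We allow the sample to be seen through any \emph{observation scheme}, meaning any summary that determines the same summary of each subsample. This covers complete data, censoring, latent variables, ranks and graphs built on the sample.

\item \emph{Calibration and power (Section~\ref{sec:main}):}
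We prove \eqref{eq:intro} and show that $\tU$ is asymptotically independent of further posterior draws, which can therefore be used to pick the order and the test. Under local alternatives, $\tU$ behaves in total variation like the output of a known-reference transform, and tests applied to it attain the power envelope. Among additive randomizations of an efficient estimator, only the one that matches the posterior is calibrated.

\item \emph{Incomplete data, copulas and time series (Section~\ref{sec:scope}):}
The main theorem has one hypothesis beyond the classical ones. We show that it always holds for complete or coarsened data. For an arbitrary scheme it holds at almost every parameter, and exceptional parameters do occur. For ranks it holds everywhere under a bound on the derivatives of the copula density. This gives asymptotically distribution-free tests of copula families with unknown margins, based on any statistic. We end with a version for Markov time series.
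\end{enumerate}

All proofs are in the supplementary material, whose sections are numbered S1--S4.

\subsection{Related work}

Exact solutions are available when the model has a suitable sufficient statistic. They include the random substitution of \citet{durbin61} and the conditional transform of \citet{oreilly}, which \citet{pournaderi} uses to pool Gaussian Rosenblatt tests across orders. In general models, random substitution \citep{durbin76} and the martingale transform \citep{khmaladze,bai} give the \emph{empirical process} a model-free limit. Durbin's idea of putting back the randomness removed by estimation is the one that underlies our result.

Evaluating a diagnostic at a posterior draw is also an existing idea. \citet{johnson04} shows that it restores the $\chi^2$ limit of Pearson's statistic at a fixed parameter, and \citet{gosselin} and \citet{zhang} study the calibration of $p$-values obtained in this way. Exactness on average over the prior is the basis of the checks of \citet{johnson07} and \citet{upc}. What is new here is the fixed-parameter conclusion in total variation, which places no restriction on the statistic.

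The closest guarantee of that kind is approximate co-sufficient sampling \citep{barber}. It calibrates an arbitrary statistic in a parametric model with a twice differentiable likelihood, by sampling many copies of the data given a perturbed estimate. \citet{awan} generate related copies using common random numbers. The PRT needs one draw and no copies, assumes only differentiability in quadratic mean, and accommodates unknown margins.

For copulas, estimating the margins is known to invalidate the Rosenblatt test \citep{dobric}, and the standard remedy is a parametric bootstrap justified for particular statistics \citep{gr,grb}. \citet{can} obtain a distribution-free empirical process when the margins are parametric. The rank likelihood for copulas is due to \citet{hoff}. Its local asymptotic normality is proved for Gaussian copula models by \citet{hnw}; see also \citet{segers}, and \citet{chen} for the efficiency bound in general. \citet{bickel} treat ranks in transformation models, \citet{hallin} relate invariance to efficiency, and \citet{lecam} give conditions under which local asymptotic normality survives a loss of information. We know of no earlier result for general copula families or for arbitrary observation schemes.

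\section{The posterior Rosenblatt transform}\label{sec:prt}

We first recall the EGRT. Let $\cX=\prod_{k\in\cI}\cX_k$ be a countable product of standard Borel spaces, and let $\lambda$ be product Lebesgue measure on $[0,1]^{\cI}$. An \emph{order specification} consists of an enumeration of $\cI$ and, on each $\cX_k$, a total order pulled back from $\R$ by a Borel injection. For a law $P$ on $\cX$, let $Q_k$ be the conditional law of coordinate $k$ given the earlier ones. The EGRT is
\[
[T(w,v)]_k=Q_k\bigl(w_{<k},\{y:y\prec w_k\}\bigr)+v_k\,Q_k\bigl(w_{<k},\{w_k\}\bigr),
\]
and its reconstruction map $G:[0,1]^{\cI}\to\cX$ applies the conditional quantile functions in turn. If $W\sim P$ and $V\sim\lambda$ are independent, then
\begin{equation}\label{eq:egrt}
\bigl(W,T(W,V)\bigr)\ \text{has the law of}\ \bigl(G(U),U\bigr),\qquad U\sim\lambda;
\end{equation}
see \citet[Theorem~2.6 and Lemma~4.1]{cm}.

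The model is a family $(P_\vth)_{\vth\in\Theta}$, with $\Theta\subseteq\R^q$ open, that has jointly measurable densities $p_\vth$ with respect to a probability measure $\mu$. We write $T_\vth$ and $G_\vth$ for the maps of $P_\vth$, built from kernels that are measurable in $\vth$. The order specification is fixed unless we say otherwise. The prior has Lebesgue density $\pi$, and $\TV(P,P')=\sup_A|P(A)-P'(A)|$.

\subsection{Observation schemes and the transform}

The analyst may see only part of an i.i.d.\ sample $W_1,\dots,W_n$.

\begin{definition}[Observation scheme]
Let $O_n$, $n\ge1$, be Borel maps from $\cX^n$ to standard Borel spaces. A function on $\cX^n$ is \emph{observable} if it is a Borel function of $O_n$. We call $(O_n)$ an \emph{observation scheme} if, for every observable $f$ on $\cX^m$ and all distinct $i_1,\dots,i_m\le n$, the function $w\mapsto f(w_{i_1},\dots,w_{i_m})$ is observable on $\cX^n$.
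\end{definition}

\begin{example}[Three schemes]
For \emph{coarsened data}, $O_n=(g(W_i))_{i\le n}$ with $g$ a fixed Borel map. This includes complete data, censored data and latent-variable models. For \emph{ranks}, $\cX=(0,1)^d$ and $O_n=(\mathbf 1\{W_{ij}<W_{i'j}\})_{i,i',j}$. For a \emph{geometric graph}, $\cX=\R^d$ and $O_n=(\mathbf 1\{|W_i-W_{i'}|\le1\})_{i,i'}$. In the last two schemes the observed likelihood does not factor over $i$.
\end{example}

\begin{definition}[Posterior Rosenblatt transform]
Given $O_n$, draw $\tth$ from the posterior, and then draw $(\widetilde W_1,\dots,\widetilde W_n)$ from the conditional law of $P_{\tth}^n$ given $O_n$. With independent $V_i\sim\lambda$, the output of the PRT is
\[
\tU=(\tU_1,\dots,\tU_n),\qquad \tU_i=T_{\tth}(\widetilde W_i,V_i).
\]
\end{definition}

For complete data $\widetilde W_i=W_i$. If the true parameter is itself drawn from $\pi$, then $(\tth,\widetilde W)$ has the same law as the parameter and the sample, so $\tU\sim\lambda^n$ exactly. This identity alone does not control any individual parameter value.

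\subsection{Visible scores}

Fix $\theta\in\Theta$. Let $L^2_0$ be the space of mean-zero functions in $L^2(P_\theta)$, and put $\Delta_n(a)=n^{-1/2}\sum_{i\le n}a(W_i)$. A \emph{local alternative with score} $a\in L^2_0$ is a sequence of laws $P_n$ whose densities satisfy
\[
\sqrt n\,(\sqrt{p_n}-\sqrt{p_\theta})\to\tfrac12a\sqrt{p_\theta}\quad\text{in }L^2 .
\]
Under it, the sample has law $P_n^n$. If the model is differentiable in quadratic mean at $\theta$ with score $s$, then $P_{\theta+h_n/\sqrt n}$ has score $h^\top s$ whenever $h_n\to h$.

\begin{definition}[Visible scores]
For a bounded observable $f$ on $\cX^m$, let
\[
a_f(w)=\sum_{i=1}^m\bigl(\E_\theta[f\mid W_i=w]-\E_\theta f\bigr).
\]
The \emph{visible space} $\cV$ is the closure in $L^2_0$ of all such $a_f$, over all $m$. We write $\Pi$ for the orthogonal projection onto $\cV$, and set $s_*=\Pi s$ and $I_*=\E_\theta[s_*s_*^\top]$.
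\end{definition}

The set $\cV$ is a linear space, because adding unused arguments to $f$ keeps it observable and leaves $a_f$ unchanged. We use the following conditions at $\theta$.
\begin{enumerate}[label=(A\arabic*)]
\item The model is differentiable in quadratic mean at $\theta$, and $I_*$ is nonsingular.
\item For each $\delta>0$, some bounded observable $f$ satisfies $\inf_{|\vth-\theta|\ge\delta}\E_\vth f>\E_\theta f$.
\item The prior density is continuous and positive at $\theta$.
\end{enumerate}
Condition (A2) amounts to the existence of uniformly consistent tests. For complete data, (A1)--(A3) are the hypotheses of the Bernstein--von Mises theorem in \citet[Theorem~10.1]{vdv}.

\begin{definition}[Ordinary parameter]
A score $a$ \emph{projects} if the laws of $O_n$ under local alternatives with scores $a$ and $\Pi a$ are at total variation distance $o(1)$. The parameter $\theta$ is \emph{ordinary} if $h^\top s$ projects for every $h\in\R^q$.
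\end{definition}

This does not depend on which local alternatives are used. Every $a\in\cV$ projects, so for complete data there is nothing to check. Other schemes are treated in Section~\ref{sec:scope}. Define the statistic
\[
Z_n=I_*^{-1}\,\E_\theta[\Delta_n(s_*)\mid O_n].
\]

\begin{proposition}[Observed likelihood and posterior]\label{prop:bvm}
The following hold under $P_\theta^n$.
\begin{enumerate}[label=(\roman*)]
\item For $a\in\cV$, we have $\Delta_n(a)-\E_\theta[\Delta_n(a)\mid O_n]\to0$ in $L^2$.
\item If $a$ projects, the likelihood ratio of $O_n$ for a local alternative with score $a$ is
$\exp\{\Delta_n(\Pi a)-\frac12\|\Pi a\|^2\}+o_P(1)$.
\item If \textup{(A1)--(A3)} hold and $\theta$ is ordinary, the posterior law of $\sqrt n(\vth-\theta)$ given $O_n$ is within $o_P(1)$ of $N(Z_n,I_*^{-1})$ in total variation.
\end{enumerate}
\end{proposition}

The next lemma concerns the transform. If the uniforms are held fixed and the parameter moves by $h/\sqrt n$, then each normalized sum moves by a constant. No smoothness of $G_\vth$ is needed.

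\begin{lemma}[Shift under common uniforms]\label{lem:shift}
Suppose the model is differentiable in quadratic mean at $\theta$, and let $U_1,U_2,\dots$ be i.i.d.\ with law $\lambda$. For all $g\in L_0^2$ and $h\in\R^q$,
\[
\frac1{\sqrt n}\sum_{i=1}^n\Bigl\{g\bigl(G_{\theta+h/\sqrt n}(U_i)\bigr)-g\bigl(G_\theta(U_i)\bigr)\Bigr\}\longrightarrow\ip{h^\top s}{g}\quad\text{in probability}.
\]
\end{lemma}

\section{Calibration and power}\label{sec:main}

Throughout this section we assume (A1)--(A3) and that $\theta$ is ordinary.

\subsection{Uniformity in total variation}

Fix $K\ge0$. Let $D$ consist of $K$ further posterior draws of the parameter, independent of each other and of the PRT given $O_n$.

\begin{theorem}[Uniformity of the PRT]\label{thm:main}
If the sample is drawn from $P_\theta$, or from $P_{\theta+h_n/\sqrt n}$ with $h_n$ convergent, then
\[
\TV\bigl(\Law(\tU,D),\ \lambda^n\otimes\Law(D)\bigr)\longrightarrow0 .
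\]
In particular, \eqref{eq:intro} holds.
\end{theorem}

The error is uniform over tests. It covers Kolmogorov--Smirnov and Anderson--Darling statistics, extremes, kernel statistics with shrinking bandwidths, tests of dependence and any combination of these.

The mechanism is as follows. Take $I_*$ to be the identity, let $\varphi$ be the standard normal density, and write $\tth=\theta+h/\sqrt n$. The density of $(h,\tU)$ at $(h,u)$ is the posterior density of $h$ times the likelihood ratio of $\theta$ to $\tth$. Both are evaluated at the sample reconstructed from $u$ under $\tth$, and their product is close to $\varphi(Z_n)$. By Lemma~\ref{lem:shift}, this value of $Z_n$ is close to $h+\zeta_n(u)$, where $\zeta_n$ does not depend on $h$. Integrating over $h$ gives $1$, whatever $u$ is.

\subsection{Data-dependent orders}

Write $\tU^o$ for the output under the order specification $o$.

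\begin{corollary}[Selection of the order and the test]\label{cor:order}
Let $\mathfrak O$ be a finite set of order specifications. Let $o_n(D)\in\mathfrak O$ and the test $\psi_n(\cdot\,;D)$ be arbitrary measurable functions of $D$, with $\int\psi_n(u;D)\,\lambda^n(\mathrm du)\le\alpha$ for every value of $D$. Under the laws in Theorem~\ref{thm:main},
\[
\limsup_{n\to\infty}\E\,\psi_n\bigl(\tU^{o_n(D)};D\bigr)\le\alpha .
\]
\end{corollary}

An analyst can thus order the coordinates by their strength of dependence in the fitted model. The selection need not stabilize as $n$ grows, so ties at the true parameter cause no difficulty.

\subsection{Local alternatives}

For a score $a$, define its \emph{testable part}
\[
b=\Pi a-\gamma^\top s_*,\qquad \gamma=I_*^{-1}\E_\theta[a\,s_*].
\]
This is what remains of $a$ after removing its invisible component and the component explained by a change of parameter.

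\begin{theorem}[Equivalence with a known-reference transform]\label{thm:power}
Suppose the sample follows a local alternative whose score $a$ projects. Let $W_1',\dots,W_n'$ follow a local alternative with score $b$, and put $U_i'=T_\theta(W_i',V_i)$. Then
\[
\TV\bigl(\Law(\tU,D),\ \Law(U')\otimes\Law(D)\bigr)\longrightarrow0 .
\]
\end{theorem}

For complete data and $a\perp s$ we have $b=a$. Every test then has the same limiting power as if $\theta$ had been known. More generally, the randomization costs nothing to first order. Let $z_\alpha=\Phi^{-1}(1-\alpha)$.

\begin{corollary}[Power envelope]\label{cor:envelope}
In the setting of Theorem~\ref{thm:power}, suppose $b\ne0$. Any tests based on $O_n$ that have asymptotic level $\alpha$ under $P_{\theta+h/\sqrt n}$ for every $h$ have limiting power at most $\Phi(\|b\|-z_\alpha)$. The test that rejects when $n^{-1/2}\sum_ib(G_\theta(\tU_i))>z_\alpha\|b\|$ has this level and attains the bound.
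\end{corollary}

This test is aimed at one departure from one $P_\theta$. Since it is a fixed test on the cube, it keeps its level at every other parameter covered by Theorem~\ref{thm:main}.

\subsection{Other randomizations}

\begin{proposition}[Exact limiting error]\label{prop:other}
Let $\xi$ be a random vector with a Lebesgue density, independent of the data. In the PRT, replace $\tth$ by a draw for which the conditional law of $\sqrt n(\tth-\theta)$ given $O_n$ is within $o_P(1)$, in total variation, of that of $Z_n+\xi$. Then under $P_\theta$,
\[
\TV\bigl(\Law(\tU),\lambda^n\bigr)\longrightarrow\TV\bigl(\Law(\xi),N(0,I_*^{-1})\bigr).
\]
\end{proposition}

The proposition applies to $\tth=\widehat\theta+\xi/\sqrt n$ whenever $\widehat\theta$ is efficient, that is, $\sqrt n(\widehat\theta-\theta)=Z_n+o_P(1)$. A prior is therefore dispensable, since adding $N(0,I_*^{-1}/n)$ noise to $\widehat\theta$ calibrates the transform. A consistent estimate of $I_*$ may be used. No other noise density works, and the limiting error tends to $1$ as the noise shrinks to zero.

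\section{Incomplete data, copulas and time series}\label{sec:scope}

\subsection{General observation schemes}

\begin{theorem}[Ordinary parameters]\label{thm:ae}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For coarsened data, every score projects.
\item For any observation scheme, if the model is differentiable in quadratic mean throughout $\Theta$, then Lebesgue-almost every $\theta\in\Theta$ is ordinary.
\end{enumerate}
\end{theorem}

Thus local asymptotic normality, the Bernstein--von Mises theorem and \eqref{eq:intro} hold for every scheme at almost every parameter satisfying (A1)--(A3). The observed likelihood never has to be computed to verify this. The exceptional set cannot be removed.

\begin{example}[An exceptional parameter]\label{ex:exception}
Let $W_i\sim N((\vth,\vth),I_2)$, with the usual orders and a standard normal prior. Suppose the first coordinates are observed, and the second coordinates are observed up to a common sign, so that $O_n=(W_{i1},\,W_{i2}W_{i'2})_{i,i'\le n}$. At $\theta=0$, conditions (A1)--(A3) hold but $\liminf_n\TV(\Law(\tU),\lambda^n)>0$.
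\end{example}

\subsection{Copulas with unknown margins}

Let $Y_1,\dots,Y_n\in\R^d$ be i.i.d.\ with unknown continuous margins $F_j$ and with copula $C_\vth$ of density $c_\vth$. The vectors $W_i=(F_j(Y_{ij}))_{j\le d}$ have law $C_\vth$ and the same ranks as the $Y_i$. We apply the PRT to these ranks. It draws the parameter and the $W_i$ from their joint posterior given the ranks, as in \citet{hoff}, and then transforms. The law of its output does not depend on the margins.

Consider the condition that $c_\theta$ is positive and continuously differentiable on $(0,1)^d$ and that, for some finite $C$,
\begin{equation}\label{eq:hardy}
\E_\theta\bigl[(\partial_j\log c_\theta(W))^2\bigm|W_j=u\bigr]\le\frac{C}{u^2(1-u)^2}
\qquad\text{for all $j$ and a.e.\ }u.
\end{equation}
Here $W\sim C_\theta$, and $W_j$ is its $j$-th coordinate.

\begin{theorem}[Copula models]\label{thm:copula}
Suppose the copula family is differentiable in quadratic mean at $\theta$ with nonsingular Fisher information, that $\inf_{|\vth-\theta|\ge\delta}\|C_\vth-C_\theta\|_\infty>0$ for all $\delta>0$, and that \textup{(A3)} holds. Then \textup{(A1)} and \textup{(A2)} hold for the rank scheme. If the condition \eqref{eq:hardy} also holds, then:
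\begin{enumerate}[label=(\roman*)]
\item every score projects, so all the results of Section~\ref{sec:main} apply at $\theta$;
\item $\cV^\perp$ is the closed span of the scores generated by smooth perturbations of the margins.
\end{enumerate}
\end{theorem}

By (ii), $I_*$ is the semiparametric efficient information. Proposition~\ref{prop:bvm} therefore shows that the rank likelihood is locally asymptotically normal and that its posterior attains the efficiency bound. When \eqref{eq:hardy} fails, Theorem~\ref{thm:ae}(ii) is still available.

\begin{example}[Standard families]
The left side of \eqref{eq:hardy} is the Fisher information about $u$ in the conditional law of the other coordinates. For a Gaussian copula, the information about $z=\Phi^{-1}(u)$ is constant, and $u(1-u)/\varphi(z)$ is bounded. For a $t$ copula, let $z$ be the marginal quantile and $f$ the marginal density. The conditional law has location linear in $z$ and scale of order $1+|z|$, so the information about $z$ is $O((1+|z|)^{-2})$, while $u(1-u)=O((1+|z|)f(z))$. For a Clayton copula with positive parameter, direct differentiation gives $|\partial_j\log c_\theta(w)|\le C/w_j$. All three families satisfy \eqref{eq:hardy}.
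\end{example}

\subsection{Time series}

Let $\cI$ be finite. Suppose that under each $\vth$ the fully observed process $(W_i)$ is a stationary Markov chain of order $r$, with transition density $p_\vth(\cdot\mid x)$. We observe $W_{1-r},\dots,W_n$ and transform each $W_i$, $i\ge1$, by the EGRT of its conditional law given the past. Under the true parameter, this produces the i.i.d.\ \emph{innovations} $U_i$, $i\in\mathbb Z$. We assume the following at $\theta$.
\begin{enumerate}[label=(M\arabic*)]
\item The chain is ergodic under $\theta$, and the law of $r+1$ consecutive observations is continuous in total variation at $\theta$.
\item The transition density is differentiable in quadratic mean, on average over the stationary law of the past, with score $s$ and nonsingular information $I$. The log likelihood ratio of $\theta+h/\sqrt n$ to $\theta$ has the usual expansion $h^\top\Delta_n(s)-\frac12h^\top Ih+o_P(1)$, where now $\Delta_n(s)=n^{-1/2}\sum_{i=1}^ns(W_{i-r},\dots,W_i)$.
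\item Under $\theta$, the variable $W_0$ is almost surely a function of $(U_i)_{i\le0}$.
\end{enumerate}
Condition (M3) holds for any causal stationary solution of a real recursion $W_i=g(W_{i-r},\dots,W_{i-1},\varepsilon_i)$ that is strictly increasing in an i.i.d.\ atomless noise $\varepsilon_i$, because $U_i$ then determines $\varepsilon_i$. Autoregressive and ARCH models are examples.

\begin{theorem}[Markov models]\label{thm:markov}
Assume \textup{(M1)--(M3)}. Suppose that, given the data, the law of $\sqrt n(\tth-\theta)$ is within $o_P(1)$ of $N(I^{-1}\Delta_n(s),I^{-1})$ in total variation. Then the outputs $\tU_1,\dots,\tU_n$ computed at $\tth$ satisfy \eqref{eq:intro}.
\end{theorem}

The draw may come from a posterior satisfying the Bernstein--von Mises theorem, or from an efficient estimator with Gaussian noise added.

\section{Discussion}

A single posterior draw gives the fitted Rosenblatt transform, asymptotically, the properties of the transform with a known reference. Its outputs are independent uniforms under the model, and they carry all the testable information about local departures. Diagnostics can then be designed on the cube without regard to how the model was fitted. The same results give a frequentist justification for Bayesian checks that are based on these outputs.

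The results have limits. They are asymptotic, they give no rate, and the dimension of $\vth$ is fixed. Infinite-dimensional nuisance parameters are allowed only when the observation scheme removes them, as ranks remove margins. Our power statements concern local alternatives.

Corollary~\ref{cor:order} says which data-dependent choices of order are safe, but it does not say which order is best. Theorem~\ref{thm:power} reduces that question, for local alternatives, to the known-reference problem left open by \citet{cm}. We also do not know whether (M3) can be dropped from Theorem~\ref{thm:markov}.

\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\begin{center}{\LARGE Supplementary material}\end{center}

\section{Notation}

\begin{center}\small
\begin{tabular}{@{}ll@{}}
\toprule
\textbf{Symbol}&\textbf{Meaning}\\
\midrule
$T_\vth,\ G_\vth$&EGRT and reconstruction map of $P_\vth$, applied to a sample term by term.\\
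$O_n,\ \tU,\ D$&Observed data, PRT output and further posterior draws.\\
$\cV,\ \Pi$&Visible space at $\theta$ and the projection onto it.\\
$s_*,\ I_*,\ Z_n$&Visible score, its covariance and the centre of the local posterior.\\
$b,\ \gamma$&Terms of the decomposition $\Pi a=\gamma^\top s_*+b$, with $b\perp s_*$.\\
$\vth_{n,h}$&The local parameter value $\theta+h/\sqrt n$.\\
\bottomrule
\end{tabular}
\end{center}

We use three standard facts about a local alternative $P_n$ with score $a$; see \citet[Chapter~6, Theorem~7.2 and Lemma~25.14]{vdv}.
\begin{enumerate}[label=(F\arabic*)]
\item The log likelihood ratio of $P_n^n$ to $P_\theta^n$ is $\Delta_n(a)-\frac12\|a\|^2+o_P(1)$. The two sequences are mutually contiguous, and the likelihood ratios are uniformly integrable.
\item Under $P_n^n$, we have $\Delta_n(g)\Rightarrow N(\ip ag,\|g\|^2)$ for $g\in L_0^2$. If $g$ is also bounded, then $\sqrt n\int g\,\mathrm dP_n\to\ip ag$.
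\item If $P_n'$ has score $a'$, then $\limsup_n\TV(P_n^n,P_n'^{\,n})\le\frac12\|a-a'\|$. This follows from subadditivity of squared Hellinger distance.
\end{enumerate}
By (F3), the scores that project form a closed set. Also by (F3), any local alternative may be replaced by the one with $p_n\propto(1+a/(2\sqrt n))^2p_\theta$, which satisfies $P_n\ll P_\theta$. Whenever (A1) is assumed, we make a linear change of parameter so that $I_*$ is the identity.

\section{Proofs for Section~2}

\paragraph{Proof of Proposition~\ref{prop:bvm}.}
(i) Let $f$ be bounded and observable on $\cX^m$, and let $\bar f_n$ be its average over all $m$-tuples of distinct observations. Then $\bar f_n$ is observable. Hoeffding's projection theorem gives $\sqrt n(\bar f_n-\E_\theta f)-\Delta_n(a_f)\to0$ in $L^2$ \citep[Theorem~12.3 and its proof]{vdv}. This proves (i) for $a_f$. The general case follows because $\Delta_n$ is an isometry on $L^2_0$.

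(ii) Replacing the score $a$ by $\Pi a$ changes the likelihood ratio of $O_n$ by $o(1)$ in $L^1$. So assume $a\in\cV$ and $P_n\ll P_\theta$. The likelihood ratio of $O_n$ is then $\E_\theta[L_n\mid O_n]$, where $L_n$ is that of the whole sample. By (F1) and (i), $L_n=\widehat L_n+o_P(1)$ for some observable $\widehat L_n\ge0$. For every $M$,
\[
\limsup_n\E_\theta\bigl|L_n-\E_\theta[L_n\mid O_n]\bigr|
\le2\limsup_n\E_\theta\bigl|L_n-\min(\widehat L_n,M)\bigr|
\le2\sup_n\E_\theta(L_n-M)_+ .
\]
The right side tends to $0$ as $M\to\infty$, which proves (ii). It also shows that the likelihood ratios of $O_n$ are uniformly integrable.

(iii) We follow the classical argument \citep[Section~10.2]{vdv}. Let $\ell_n(h)$ be the likelihood ratio of $O_n$ for $\vth_{n,h}$ against $\theta$. Put
\[
\pi_n(h)=\pi(\vth_{n,h})/\pi(\theta),\qquad \bar\ell_n(h)=\exp(h^\top Z_n-|h|^2/2),
\]
with $\pi=0$ outside $\Theta$. The posterior density is proportional to $\pi_n\ell_n$, and $\int\bar\ell_n\ge(2\pi)^{q/2}$. It therefore suffices to prove that $\int|\pi_n\ell_n-\bar\ell_n|\,\mathrm dh\to0$ in probability.

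Fix $M$ and $C$. By (i), (ii) and uniform integrability, $\E_\theta[|\ell_n(h)-\bar\ell_n(h)|;\,|Z_n|\le C]\to0$ for each $h$. This expectation is at most $1+e^{C|h|}$. Dominated convergence, (A3) and tightness of $Z_n$ thus handle the integral over $|h|\le M$. Tightness also makes $\int_{|h|>M}\bar\ell_n$ small in probability for large $M$.

It remains to bound $\int_{|h|>M}\pi_n\ell_n$. Choose a bounded observable $f:\cX^m\to\R^q$ with $a_f$ so close to $s_*$ that $\E_\theta[a_fs^\top]$ is nonsingular. This matrix is the derivative of $F(\vth)=\E_\vth f$ at $\theta$. Hence there are $\kappa,\delta>0$ such that, on $|\vth-\theta|\le\delta$, the prior density is bounded and $|F(\vth)-F(\theta)|\ge2\kappa|\vth-\theta|$.

Average $f$ over $\lfloor n/m\rfloor$ disjoint blocks, and reject if the average is farther than $\kappa M/\sqrt n$ from $F(\theta)$. Reject also if the block average of the function in (A2) exceeds the midpoint of the gap in (A2). The resulting test $\psi_n$ is observable. By Hoeffding's inequality, there are constants $C',\kappa'>0$, not depending on $M$, such that for large $n$
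\[
\E_\theta\psi_n\le C'e^{-\kappa'M^2}+o(1),\qquad
\E_{\vth_{n,h}}(1-\psi_n)\le C'e^{-\kappa'\min(|h|^2,\,n)}\quad(|h|>M).
\]
Since $\int\pi_n=n^{q/2}/\pi(\theta)$, we obtain
\[
\E_\theta\Bigl[(1-\psi_n)\int_{|h|>M}\pi_n\ell_n\,\mathrm dh\Bigr]
\le C''\int_{|h|>M}e^{-\kappa'|h|^2}\,\mathrm dh+o(1).
\]
Letting $n\to\infty$ and then $M\to\infty$ completes the proof.\qed

\medskip
The next lemma adapts a continuity property of triangular maps, due to \citet{bkm}, to laws that may have atoms.

\begin{lemma}[Continuity of reconstruction]\label{lem:cont}
Let $P_n\to P$ in total variation, let $G_n$ and $G$ be their reconstruction maps under one order specification, and let $U\sim\lambda$. Then $g(G_n(U))\to g(G(U))$ in probability for every Borel $g:\cX\to\R$.
\end{lemma}

\begin{proof}
We use the following fact twice. Suppose $Y_n\to Y$ in probability in a Polish space and $\Law(Y_n)\to\Law(Y)$ in total variation. Then $\chi(Y_n)\to\chi(Y)$ in probability for every Borel map $\chi$ into a Polish space. Indeed, by Lusin's theorem, $\chi$ is uniformly continuous on a compact set that contains $Y$ with probability at least $1-\varepsilon$. For large $n$, this set contains $Y_n$ with probability at least $1-2\varepsilon$.

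Use the order embeddings to identify each $\cX_k$ with a Borel subset of $(0,1)$. By the fact above, it suffices to show that every coordinate of $G_n(U)$ converges in probability to that of $G(U)$. We use induction along the index order.

Let $Y_n$ and $Y$ be the coordinates of $G_n(U)$ and $G(U)$ that precede $k$, and assume $Y_n\to Y$ in probability. Let $Q_{n,k}$ and $Q_k$ be the conditional kernels. The triangle inequality gives
\[
\E\,\TV\bigl(Q_{n,k}(Y_n,\cdot),Q_k(Y_n,\cdot)\bigr)\le2\TV(P_n,P)\to0 .
\]
The fact above shows that $Q_k(Y_n,\cdot)\to Q_k(Y,\cdot)$ weakly, in probability. Hence every subsequence has a further subsequence along which $Q_{n,k}(Y_n,\cdot)\to Q_k(Y,\cdot)$ weakly, almost surely. Along it, the quantile functions converge at all but countably many points. Since $U_k$ is uniform and independent of $(Y,Y_1,Y_2,\dots)$, they converge at $U_k$ almost surely.
\end{proof}

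\paragraph{Proof of Lemma~\ref{lem:shift}.}
Suppose first that $g$ is bounded. The normalized sum has mean $\sqrt n\int g\,\mathrm dP_{\vth_{n,h}}$, which tends to $\ip{h^\top s}g$ by (F2). Its terms are i.i.d., so its variance is at most $\E\{g(G_{\vth_{n,h}}(U_1))-g(G_\theta(U_1))\}^2$. This tends to $0$ by Lemma~\ref{lem:cont}.

For general $g$, take a bounded $g'\in L^2_0$ with $\|g-g'\|\le\varepsilon$. The two reconstructed samples have laws $P_{\vth_{n,h}}^n$ and $P_\theta^n$. Under either law, (F2) shows that $\Delta_n(g-g')$ has a normal limit with mean and standard deviation $O(\varepsilon)$. Now let $\varepsilon\to0$.\qed

\section{Proofs for Section~3}

\paragraph{Proof of Theorems~\ref{thm:main} and~\ref{thm:power}.}
Theorem~\ref{thm:main} is the case $a=(\lim_nh_n)^\top s$ of Theorem~\ref{thm:power}, for which $b=0$. In Theorem~\ref{thm:power} we may assume that the local alternatives $P_n$, with score $a$, and $P_n'$, with score $b$, are dominated by $P_\theta$.

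\emph{Step 1: Gaussian draws.}
Write $\tth=\vth_{n,h}$, and let $y=(y_1,\dots,y_K)$ be the local coordinates of $D$. By Proposition~\ref{prop:bvm}(iii) and contiguity, the law of $(h,y,\tU)$ changes by $o(1)$ in total variation if $h,y_1,\dots,y_K$ are instead drawn independently from $N(Z_n,I_q)$ given $O_n$. Let $\mathbf Q_n$ be the law after this change. The output is defined arbitrarily when $\vth_{n,h}\notin\Theta$ or when $O_n$ has likelihood zero under $\vth_{n,h}$.

\emph{Step 2: a lower bound for $\mathbf Q_n$.}
Let $\rho_{n,h}$ be the ratio of the densities of $O_n$ under $P_n^n$ and under $P_{\vth_{n,h}}^n$. We view it as a function of the sample, and set it to zero in the two cases just mentioned. Fix $h$. If $O_n$ were generated from $P_{\vth_{n,h}}^n$, then $\widetilde W$ would have law $P_{\vth_{n,h}}^n$. By \eqref{eq:egrt}, we would then have $\tU\sim\lambda^n$, and the data would equal $O_n(G_{\vth_{n,h}}(\tU))$. The actual law of $O_n$ is at least $\rho_{n,h}$ times this hypothetical one. Therefore $\mathbf Q_n$ dominates the measure whose density with respect to $\mathrm dh\,\mathrm dy\,\lambda^n(\mathrm du)$ is
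\begin{equation}\label{eq:fn}
f_n(h,y,u)=\rho_{n,h}(w)\,\varphi\bigl(h-Z_n(w)\bigr)\prod_{k=1}^K\varphi\bigl(y_k-Z_n(w)\bigr),
\qquad w=G_{\vth_{n,h}}(u).
\end{equation}

\emph{Step 3: expansion.}
Fix $(h,y)$ and let $U\sim\lambda^n$. The sample $w=G_{\vth_{n,h}}(U)$ has law $P_{\vth_{n,h}}^n$, which is contiguous to $P_\theta^n$. Apply Proposition~\ref{prop:bvm}(i) and (ii) to the scores $a$ and $h^\top s$. Since $\Pi a=\gamma^\top s_*+b$ and $\|\Pi a\|^2=|\gamma|^2+\|b\|^2$, we find
\begin{equation}\label{eq:rho}
\rho_{n,h}(w)=\frac{\varphi(Z_n(w)-\gamma)}{\varphi(Z_n(w)-h)}\exp\Bigl\{\Delta_n(b)(w)-\tfrac12\|b\|^2\Bigr\}+o_P(1).
\end{equation}
Define
\[
\zeta_n(u)=\Delta_n(s_*)(G_\theta(u)),\qquad\beta_n(u)=\Delta_n(b)(G_\theta(u)).
\]
Neither depends on $h$. Because $s_*$ and $b$ are visible, we have $\E_\theta[s_*s^\top]=I_q$ and $\E_\theta[b\,s]=\E_\theta[b\,s_*]=0$. Lemma~\ref{lem:shift} thus gives
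\begin{equation}\label{eq:shifted}
Z_n(w)=h+\zeta_n(U)+o_P(1),\qquad\Delta_n(b)(w)=\beta_n(U)+o_P(1).
\end{equation}
By \eqref{eq:egrt}, the $\lambda^n$-density of $U'$ is $L_n'(u)=\prod_i(\mathrm dP_n'/\mathrm dP_\theta)(G_\theta(u_i))$. By (F1), $L_n'(U)=\exp\{\beta_n(U)-\frac12\|b\|^2\}+o_P(1)$. Put
\[
f_n^0(h,y,u)=L_n'(u)\,\varphi\bigl(h+\zeta_n(u)-\gamma\bigr)\prod_{k=1}^K\varphi\bigl(y_k-h-\zeta_n(u)\bigr).
\]
This is the density of a probability measure $\mathbf Q_n^0$. Equations \eqref{eq:fn}--\eqref{eq:shifted} show that $f_n(h,y,U)-f_n^0(h,y,U)\to0$ in probability.

\emph{Step 4: total variation.}
The pair $(\zeta_n(U),\beta_n(U))$ converges in law to independent $\zeta\sim N(0,I_q)$ and $\beta\sim N(0,\|b\|^2)$. For each $(h,y)$, the variable $\min(f_n,f_n^0)(h,y,U)$ therefore converges in law to
\[
f_\infty(h,y)=e^{\beta-\|b\|^2/2}\,\varphi(h+\zeta-\gamma)\prod_{k=1}^K\varphi(y_k-h-\zeta).
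\]
We apply Fatou's lemma first to the expectation and then to the integral over $(h,y)$:
\[
\liminf_n\iint\E\min(f_n,f_n^0)(h,y,U)\,\mathrm dh\,\mathrm dy
\ge\iint\E f_\infty(h,y)\,\mathrm dh\,\mathrm dy=1 .
\]
The probability measures $\mathbf Q_n$ and $\mathbf Q_n^0$ both dominate the measure with density $\min(f_n,f_n^0)$, whose mass tends to one. Hence $\TV(\mathbf Q_n,\mathbf Q_n^0)\to0$.

Finally, integrate out $h$ with the substitution $z=h+\zeta_n(u)$. Under $\mathbf Q_n^0$, the density of $(y,u)$ is
\[
L_n'(u)\int\varphi(z-\gamma)\prod_{k=1}^K\varphi(y_k-z)\,\mathrm dz .
\]
So $\Law(\tU,D)$ is within $o(1)$ of a product measure with first factor $\Law(U')$. Taking marginals shows that the second factor is within $o(1)$ of $\Law(D)$.\qed

\paragraph{Proof of Corollary~\ref{cor:order}.}
Write the rejection probability as $\sum_{o\in\mathfrak O}\E[\mathbf 1\{o_n(D)=o\}\psi_n(\tU^o;D)]$. By Theorem~\ref{thm:main}, the term for $o$ is at most $\alpha\Pr(o_n(D)=o)$ plus an error tending to zero. There are finitely many terms.\qed

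\paragraph{Proof of Corollary~\ref{cor:envelope}.}
The scores $\gamma^\top s$ and $a$ both project. A test based on $O_n$ therefore has, up to $o(1)$, the same rejection probabilities under them as under $\gamma^\top s_*$ and $\gamma^\top s_*+b$. By (F1) and (F2), the complete-data log likelihood ratio between these last two alternatives is $\Delta_n(b)-\frac12\|b\|^2+o_P(1)$. Under the first of them it converges to $N(-\frac12\|b\|^2,\|b\|^2)$. The Neyman--Pearson lemma now gives the bound. By Theorems~\ref{thm:main} and~\ref{thm:power}, the stated statistic converges to $N(0,\|b\|^2)$ under the model and to $N(\|b\|^2,\|b\|^2)$ under the alternative.\qed

\paragraph{Proof of Proposition~\ref{prop:other}.}
Changing $\Law(\xi)$ by $\varepsilon$ in total variation changes each side by at most $\varepsilon+o(1)$. We may therefore assume that $\xi$ has a continuous, compactly supported density $k$. Then $\omega(z)=k(-z)/\varphi(z)$ is bounded and continuous, and $\E\,\omega(\zeta_n(U))\to1$.

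Repeat the proof of Theorem~\ref{thm:main} with $a=0$ and $K=0$, and with $k(h-Z_n)$ in place of $\varphi(h-Z_n)$ in \eqref{eq:fn}. By \eqref{eq:rho} and \eqref{eq:shifted}, the comparison density becomes
\[
f_n^0(h,u)=\varphi\bigl(h+\zeta_n(u)\bigr)\,\frac{\omega(\zeta_n(u))}{\E\,\omega(\zeta_n(U))}.
\]
Step 4 applies unchanged. Integrating over $h$, we get $\TV(\Law(\tU),\lambda^n)\to\frac12\E|\omega(\zeta)-1|=\frac12\int|k-\varphi|$.\qed

\section{Proofs for Section~4}

\paragraph{Proof of Theorem~\ref{thm:ae}.}
(i) Here $\cV$ consists of the mean-zero square-integrable functions of $g(W)$, so $\Pi a=\E_\theta[a\mid g(W)]$. For bounded $a$, the densities $(1+a/\sqrt n)p_\theta$ and $(1+\Pi a/\sqrt n)p_\theta$ induce the same law of $g(W)$. Thus bounded scores project, and the scores that project form a closed set.

(ii) Let $s_\vth$, $\cV_\vth$ and $\Pi_\vth$ be the score, visible space and projection at $\vth$, and put $\nu_\vth=s_\vth-\Pi_\vth s_\vth$. For any $n$ and any bounded observable $f$ on $\cX^n$, the function $a_f$ computed at $\vth$ lies in $\cV_\vth$. This gives the exact identity
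\begin{equation}\label{eq:exact}
\E_\vth\Bigl[f\sum_{i=1}^n\nu_\vth(W_i)\Bigr]=\E_\vth[a_f\,\nu_\vth]=0 .
\end{equation}
We use this identity at parameters near $\theta$ to pass from zero correlation to asymptotic independence.

\emph{Step 1: choice of $\theta$.}
The map $\vth\mapsto\nu_\vth\sqrt{p_\vth}$ into the separable space $L^2(\mu)^q$ is Borel. To see this, note that $s_\vth\sqrt{p_\vth}$ is a pointwise limit of difference quotients of the continuous map $\vth\mapsto 2\sqrt{p_\vth}$. Moreover, $\cV_\vth\sqrt{p_\vth}$ is the closed span of countably many vectors $a_f\sqrt{p_\vth}$, each continuous in $\vth$. Here $f$ runs over the indicators of countable algebras generating the $\sigma$-fields $\sigma(O_m)$. The Gram--Schmidt procedure then shows that the projection is measurable.

By Lusin's theorem and the Lebesgue density theorem, almost every $\theta$ belongs to a set $E$ that has density one at $\theta$ and on which this map is continuous. Fix such a $\theta$. For every $h\in\R^q$ there are then $\theta_n\in E$ with $\sqrt n(\theta_n-\theta)\to h$. Write
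\[
\nu=\nu_\theta,\qquad J=\E_\theta[\nu\nu^\top]=\E_\theta[\nu s^\top],\qquad
A_n=\E_\theta[\Delta_n(s_*)\mid O_n],\qquad B_n=\Delta_n(\nu).
\]

\emph{Step 2: recentring.}
Under $P_{\theta_n}^n$, the variables $\Delta_n(\nu_{\theta_n})$ are bounded in $L^2$, and we claim that
\begin{equation}\label{eq:recentre}
\Delta_n(\nu_{\theta_n})=B_n-Jh+o_P(1).
\end{equation}
Take a bounded $g\in(L_0^2)^q$ with $\|g-\nu\|<\varepsilon$. Continuity on $E$ gives $\|g-\nu_{\theta_n}\|_{L^2(P_{\theta_n})}<\varepsilon$ for large $n$. Hence $\Delta_n(\nu_{\theta_n})$ is within $\varepsilon$, in $L^2$, of $\Delta_n(g)-\sqrt n\,\E_{\theta_n}g$. By (F2), $\sqrt n\,\E_{\theta_n}g\to\E_\theta[gs^\top]h=Jh+O(\varepsilon)$. Also by (F2), $\Delta_n(g)-B_n$ has a normal limit with mean and standard deviation $O(\varepsilon)$. Letting $\varepsilon\to0$ proves \eqref{eq:recentre}.

\emph{Step 3: passage to the limit.}
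Let $f_n$ be any observable functions with values in $[0,1]$. From any subsequence, extract a further one along which $(f_n,A_n,B_n)\Rightarrow(F,A,B)$ under $P_\theta^n$. By Proposition~\ref{prop:bvm}(i) and the orthogonality of $s_*$ and $\nu$, the vectors $A\sim N(0,I_*)$ and $B\sim N(0,J)$ are independent. Put
\[
e_A(h)=e^{h^\top A-h^\top I_*h/2},\qquad e_B(h)=e^{h^\top B-h^\top Jh/2}.
\]
By (F1), the likelihood ratio of $P_{\theta_n}^n$ to $P_\theta^n$ converges jointly with the above to $e_A(h)e_B(h)$.

Let $\chi$ be continuous with compact support, and apply \eqref{eq:exact} at $\theta_n$ to the observable function $f_n\chi(A_n)$. By \eqref{eq:recentre}, the $L^2$ bound and Le Cam's third lemma \citep[Theorem~6.6]{vdv},
\[
\E\bigl[F\chi(A)\,e_A(h)\,(B-Jh)\,e_B(h)\bigr]=0 .
\]
Since $\chi$ is arbitrary, the factor $e_A(h)$ can be absorbed into it. Thus $\E[F\chi(A)(B-Jh)e_B(h)]=0$ for all $\chi$ and all $h$. The left side is the gradient in $h$ of $\E[F\chi(A)e_B(h)]$. It follows that
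\[
\E[F\chi(A)e_B(h)]=\E[F\chi(A)]\qquad\text{for all $\chi$ and $h$}.
\]
Letting $\chi(A)$ increase to $e_A(h)$ gives $\E[Fe_A(h)e_B(h)]=\E[Fe_A(h)]$. By Le Cam's third lemma, these are the limits of $\E f_n$ under local alternatives with scores $h^\top s$ and $h^\top s_*$. The functions $f_n$ and the subsequence were arbitrary, so $h^\top s$ projects.\qed

\paragraph{Proof for Example~\ref{ex:exception}.}
The function $w\mapsto w_1$ is visible and is correlated with $s=w_1+w_2$, so (A1) holds. Condition (A2) holds with $f=\mathbf 1\{|w_1|>1\}$, and (A3) is clear.

Let $A$ and $B$ be $n^{-1/2}$ times the sums of the first and second coordinates. The likelihood ratio of $O_n$ for $t/\sqrt n$ against $0$ is $e^{tA-t^2}\cosh(tB)$. At the sample $G_{h/\sqrt n}(u)$ we have $A=h+x$ and $B=h+y$, where $x$ and $y$ are functions of $u$ that are independent standard normal variables under $\lambda^n$. As in Step 2 of the proof of Theorem~\ref{thm:main}, the density of $\tU$ is
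\[
\int\frac{e^{-h^2/(2n)}}{\int e^{-t^2/(2n)}\,e^{t(h+x)-t^2}\cosh\{t(h+y)\}\,\mathrm dt}\,\mathrm dh .
\]
By Fatou's lemma, its lower limit at fixed $(x,y)$ is at least
\[
m(x,y)=\frac2{\sqrt\pi}\int\frac{\mathrm dh}{e^{h^2}+e^{(x-y)^2/4}}.
\]
This function is continuous, and $m(x,x)>\pi^{-1/2}\int e^{-h^2}\mathrm dh=1$. Hence $\liminf_n\TV(\Law(\tU),\lambda^n)\ge\E(m-1)_+>0$.\qed

\paragraph{Proof of Theorem~\ref{thm:copula}.}
Write $c=c_\theta$, and let $W\sim C_\theta$ have coordinates $W_j$.

\emph{Step 1: an identity for $\cV^\perp$.}
Fix a monomial $\chi(w)=\prod_jw_j^{k_j}$. Take one distinguished observation and $d$ disjoint groups of further observations, of sizes $k_1,\dots,k_d$. Let $f$ be the indicator that, for each $j$, every member of group $j$ lies below the distinguished observation in coordinate $j$. Then $f$ is a function of the ranks. Since the margins are uniform,
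\[
a_f(w)=\chi(w)-\E_\theta\chi(W)+\sum_{j=1}^d\E_\theta\bigl[(\mathbf 1\{w_j<W_j\}-W_j)\,\partial_j\chi(W)\bigr].
\]
Let $\nu\in L_0^2$ be orthogonal to $\cV$, and put $H_j(u)=\E_\theta[\nu(W)\mathbf 1\{W_j\le u\}]$. The equation $\ip{\nu}{a_f}=0$ reads
\begin{equation}\label{eq:weak}
\int\nu\,\chi\,c\,\mathrm dw+\sum_{j=1}^d\int H_j(w_j)\,\partial_j\chi\,c\,\mathrm dw=0 .
\end{equation}
By linearity and the density of polynomials in $C^1([0,1]^d)$, this holds for all $\chi\in C^1([0,1]^d)$.

\emph{Step 2: conditions \textup{(A1)} and \textup{(A2)}.}
Suppose $h^\top I_*h=0$, so that $\nu=h^\top s$ is orthogonal to $\cV$. The margins do not depend on $\vth$, so $\E_\theta[s\mid W_j]=0$ and every $H_j$ vanishes. Then \eqref{eq:weak} forces $h^\top s=0$, and hence $h=0$. This proves (A1).

The empirical copula $\widehat C_m$ is a function of the ranks, and it is consistent in supremum norm uniformly over all copulas. Thus (A2) holds with $f=\mathbf 1\{\|\widehat C_m-C_\theta\|_\infty>\varepsilon\}$, for small $\varepsilon$ and large $m$.

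\emph{Step 3: the form of $\cV^\perp$.}
Now assume \eqref{eq:hardy}. Let $\mathcal H$ be the space of $H=(H_1,\dots,H_d)$ in which each $H_j$ is absolutely continuous on $[0,1]$, vanishes at $0$ and $1$, and has $H_j'\in L^2$. Give it the norm $\sum_j\|H_j'\|_2$, and define
\[
\nu_H(w)=\sum_{j=1}^d\bigl\{H_j'(w_j)+H_j(w_j)\,\partial_j\log c(w)\bigr\}.
\]
Hardy's inequality gives $\int_0^1H_j^2\,u^{-2}(1-u)^{-2}\,\mathrm du\le16\|H_j'\|_2^2$. Together with \eqref{eq:hardy}, this shows that $H\mapsto\nu_H$ is bounded from $\mathcal H$ to $L^2(P_\theta)$.

If $\nu\perp\cV$, then the functions $H_j$ of Step 1 define an element of $\mathcal H$, because $H_j'(u)=\E_\theta[\nu\mid W_j=u]$. Take $\chi$ compactly supported in $(0,1)^d$ and integrate by parts in \eqref{eq:weak}. This gives $\nu=\nu_H$. The set $\mathcal H_0$ of smooth $H$ with compact support in $(0,1)$ is dense in $\mathcal H$. Therefore
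\begin{equation}\label{eq:closure}
\cV^\perp\subseteq\overline{\{\nu_H:H\in\mathcal H_0\}} .
\end{equation}

\emph{Step 4: perturbing the margins.}
Fix $H\in\mathcal H_0$. For small $|t|$, the map $\tau_t(w)=(w_j+tH_j(w_j))_{j\le d}$ is a diffeomorphism of the cube that is increasing in each coordinate. The operators
\[
\mathsf S_tg=(g\circ\tau_t)\sqrt{\det\nabla\tau_t}
\]
are unitary on $L^2(\mathrm dw)$ and strongly continuous in $t$. Differentiating pointwise gives $\partial_t\mathsf S_t\sqrt c=\frac12\mathsf S_t(\nu_{H^t}\sqrt c)$, where $H^t_j=H_j\circ\tau_{t,j}^{-1}$. The map $t\mapsto H^t$ is continuous into $\mathcal H$, so this derivative is continuous in $L^2(\mathrm dw)$. Hence
\[
t^{-1}(\mathsf S_t\sqrt c-\sqrt c)\to\tfrac12\nu_H\sqrt c\quad\text{in }L^2(\mathrm dw).
\]
In other words, $\nu_H$ is the score of the law of $\tau_t^{-1}(W)$, which differs from $C_\theta$ only in its margins. Ranks are unchanged by $\tau_t^{-1}$. Differentiating the expectation of a bounded rank statistic $f$ therefore gives $\ip{\nu_H}{a_f}=0$. So equality holds in \eqref{eq:closure}, which proves (ii).

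Now let $p_n$ be the Lebesgue densities of a local alternative with score $a$, and take $t=-1/\sqrt n$. Then
\[
\sqrt n\,(\mathsf S_t\sqrt{p_n}-\sqrt c)
=\mathsf S_t\{\sqrt n(\sqrt{p_n}-\sqrt c)\}+\sqrt n\,(\mathsf S_t\sqrt c-\sqrt c)
\to\tfrac12(a-\nu_H)\sqrt c .
\]
Thus $(\mathsf S_t\sqrt{p_n})^2$ is a local alternative with score $a-\nu_H$, and it gives the ranks exactly the same law as $p_n$ does. By \eqref{eq:closure}, $H$ can be chosen to make $a-\nu_H$ arbitrarily close to $\Pi a$. Then (F3) shows that $a$ projects, which proves (i).\qed

\paragraph{Proof of Theorem~\ref{thm:markov}.}
Regard the whole path as one observation, and apply the EGRT of its stationary law in time order. The outputs at times $1,\dots,n$ are those in the theorem. Steps 1--4 in the proof of Theorem~\ref{thm:main}, with $a=0$ and $K=0$, use only three things: the Gaussian form of the draw, the likelihood expansion and the first relation in \eqref{eq:shifted}. The first two are assumed, so it remains to prove the third.

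Let $W^\vth$ be the path reconstructed under $\vth$ from one i.i.d.\ sequence $(U_i)_{i>-r}$. Let $g$ be a bounded function of $r+1$ consecutive observations whose conditional mean given the first $r$ is zero under $\theta$. Write $g_i^\vth=g(W^\vth_{i-r},\dots,W^\vth_i)$.

Fix $\varepsilon>0$. By (M3) and martingale convergence, there are $m$ and a bounded function $F$ with $\|g_m^\theta-F(U_1,\dots,U_m)\|_2<\varepsilon$. By (M1), the law of $m+r$ consecutive observations is continuous in total variation at $\theta$. Lemma~\ref{lem:cont} then gives $\|g_m^\vth-F(U_1,\dots,U_m)\|_2<2\varepsilon$ for $\vth$ near $\theta$.

The law of $(g_i^\vth,U_{i-m+1},\dots,U_i)$ is the same for all $i\ge m$. This is because the $r$ observations ending at time $i-m$ have the stationary law and are independent of the later uniforms. Hence
\begin{equation}\label{eq:close}
\sup_{i\ge m}\|g_i^\vth-g_i^\theta\|_2<3\varepsilon\qquad\text{for $\vth$ near $\theta$}.
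\end{equation}

Take $\vth=\vth_{n,h}$, and let $d_i$ be the conditional mean of $g_i^\vth$ given $(U_j)_{j<i}$. The terms $g_i^\vth-g_i^\theta-d_i$ are martingale differences, with $L^2$ norms at most $\|g_i^\vth-g_i^\theta\|_2$. By \eqref{eq:close}, their sum divided by $\sqrt n$ tends to zero in $L^2$.

Next, $\sqrt n\,d_i$ is the value at the past of $W^\vth$ of the function
\[
x\longmapsto\sqrt n\int g(x,w)\,p_\vth(w\mid x)\,\mu(\mathrm dw).
\]
By (M2), this function converges to $\E_\theta[g\,h^\top s\mid\text{past}=x]$ in $L^1$ of the stationary law under $\theta$. By the ergodic theorem, its average along the path converges in probability to $\E_\theta[g\,h^\top s]$ under $\theta$. By contiguity, the same holds under $\vth_{n,h}$. We conclude that
\[
n^{-1/2}\sum_{i=1}^n(g_i^{\vth_{n,h}}-g_i^\theta)\to\E_\theta[g\,h^\top s]\quad\text{in probability}.
\]
Each coordinate of $s$ has conditional mean zero and is an $L^2$ limit of such functions $g$. As in the proof of Lemma~\ref{lem:shift}, the approximation error is controlled by Le Cam's third lemma, now combined with the central limit theorem for stationary ergodic martingale differences. This gives $\Delta_n(s)(W^{\vth_{n,h}})=\Delta_n(s)(W^\theta)+Ih+o_P(1)$, which is the required relation.\qed

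\end{document}
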